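\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE UNIQUENESS OF THE}
\centerline{\bf BRANCHING PARAMETER OF A RANDOM CASCADE}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Molchan proved that a locally positive random cascade measure which can be
generated with two branching parameters $c_1$, $c_2$, where
$\ln c_1/\ln c_2$ is irrational, must be Lebesgue measure. He assumed two
moment conditions of order two. We give a short elementary proof that has no
case distinctions and needs neither condition. The two branching parameters
force each fractional moment of the mass of an interval to be proportional to
a power of its length. Applied on the two sides of the point $1/c_1$, this
power law shows that the generator is nonrandom.
\end{abstract}

\bigskip

{\bf INTRODUCTION}

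\bigskip

Random cascades were proposed by Mandelbrot (ref.~1) to describe the
intermittent dissipation of energy in a turbulent flow. The data of the model
are an integer $c\ge 2$, the {\it branching parameter}, and a random vector
\[
W=(w_0,\dots,w_{c-1}),\qquad w_i\ge 0,\qquad E\sum_i w_i=1,
\]
the {\it generator}. Its components may be dependent and may have different
laws. One starts with a unit mass on $I=[0,1]$. At every step each cell is cut
into $c$ equal parts, and the masses of the parts are obtained by multiplying
the mass of the cell by a new independent copy of $W$. Spreading the masses
uniformly over the cells of level $n$ gives a measure-valued martingale. Its
a.s.\ weak limit $\mu$ is the {\it cascade measure} (refs.~1--3).

We need only two properties of $\mu$. By Fatou's lemma, the total mass
$M=\mu(I)$ satisfies $EM\le 1$. Separating the first step of the construction
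from the others gives the equality in distribution
\begin{equation}\label{eq:cascade}
\mu\stackrel{d}{=}\sum_{i=0}^{c-1}w_i\,\mu_i\circ T_i^{-1},
\qquad T_ix=(i+x)/c,
\end{equation}
where the $\mu_i$ are copies of $\mu$, independent of each other and of $W$.

A real flow has no visible grid, so it is natural to ask how far the law of
$\mu$ determines $c$. Merging $n$ consecutive steps replaces $c$ by $c^n$ and
leaves $\mu$ unchanged. Molchan (ref.~4), extending his earlier work (ref.~5),
showed that this is essentially the only ambiguity. His proof begins by
describing the positive vectors that commute under the tensor product. It then
analyses a system of equations for the correlations of neighbouring cells.
Both parts use a descent on the pair of branching parameters, with cases
depending on their common divisors. The argument also relies on the theory of
the scaling exponents $\tau(q)$ (ref.~6). We know of no other proof.

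Our purpose is to replace this argument by a direct one. Working with all
intervals, rather than with the cells of a fixed partition, removes the
arithmetic. Working with moments of orders $1/2$ and $1/4$ removes the moment
conditions.

Several ingredients are borrowed. The plan of computing a mixed moment of two
neighbouring intervals, and of deducing that a variance vanishes, comes from
ref.~4. Bounding $x^q+y^q-(x+y)^q$ by a multiple of $(xy)^{q/2}$ is a device
of Kahane and Peyri\`ere, who used it for the nondegeneracy of cascades
(ref.~2; see also ref.~3). The fact that a continuous function with two
incommensurable periods is constant is classical. Exact power laws for the
moments, as in the Lemma below, are familiar from the grid-free cascades of
Bacry and Muzy (refs.~7, 8). Those measures lack the independence in
(\ref{eq:cascade}), and it is this independence that our last step exploits.

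\bigskip

{\bf THE MAIN RESULT}

\bigskip

All intervals below have positive length. We call $\mu$ {\it locally positive}
if $\mu(\Delta)>0$ a.s.\ for each interval $\Delta\subset I$. A vector is a
generator of $\mu$ if the cascade measure built from it has the same law as
$\mu$.

\medskip

{\bf Theorem.} {\it Let $\mu$ be a locally positive cascade measure on $I$
with generators $\xi\in\mathbb R^{c_1}$ and $\eta\in\mathbb R^{c_2}$. If
$\ln c_1/\ln c_2$ is irrational, then $\mu$ is a.s.\ Lebesgue measure.}

\medskip

This is the theorem of ref.~4 without its additional hypotheses $EM^2<\infty$
and $q_+>2$, where $q_+$ is the upper critical order for the scaling
exponents. Two integers whose logarithms have a rational ratio are powers of a
common integer. Hence all generators of a locally positive, non-Lebesgue
cascade measure have the same least integer $p$ in the representation $c=p^n$.

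As noted in ref.~4, neither of the remaining hypotheses can be omitted. For
irrationality this is shown by the pair $c$, $c^2$. For local positivity it is
shown by a unit mass at a uniformly distributed point, which is a cascade
measure for every $c$.

We write $a=c_1$, $b=c_2$ and $T_ix=(i+x)/a$. First we check that the
endpoints of intervals can be ignored. By local positivity and
(\ref{eq:cascade}), all components of $\xi$ and $\eta$ are a.s.\ positive, so
$\theta=\max_iE\xi_i<1$. A point $x$ belongs to at most two closed cells of
level $n$. Iterating (\ref{eq:cascade}) therefore gives
$E\mu(\{x\})\le 2\theta^n$ for all $n$, so $\mu(\{x\})=0$ a.s.\ for each fixed
$x$. Consequently, for any intervals $\Delta_0,\dots,\Delta_{a-1}\subset I$,
\begin{equation}\label{eq:cells}
\bigl(\mu(T_i\Delta_i)\bigr)_{0\le i<a}\stackrel{d}{=}
\bigl(\xi_i\,\mu_i(\Delta_i)\bigr)_{0\le i<a},
\end{equation}
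and the analogous relation holds for $\eta$ and $b$.

The second generator is used only in the following lemma.

\medskip

{\bf Lemma.} {\it Under the hypotheses of the Theorem, for each $0<q\le 1$
there is a number $\gamma(q)$ such that
\begin{equation}\label{eq:power}
E[\mu(\Delta)^q]=E[M^q]\,|\Delta|^{\gamma(q)}
\qquad\mbox{and}\qquad
E[\xi_i^q]=a^{-\gamma(q)}
\end{equation}
for all intervals $\Delta\subset I$ and all $0\le i<a$.}

\medskip

{\it Proof of the Lemma.} Define $\gamma=\gamma(q)$ by
$E[\xi_0^q]=a^{-\gamma}$, and put
\[
G(\Delta)=|\Delta|^{-\gamma}\,E[\mu(\Delta)^q].
\]
This function is positive and finite. It is continuous in the endpoints of
$\Delta$ by dominated convergence, since fixed points carry no mass and
$M^q\le 1+M$. By (\ref{eq:cells}) and its analogue for $\eta$,
\begin{equation}\label{eq:G}
G(T_i\Delta)=\kappa_i\,G(\Delta),\qquad G(\Delta/b)=\kappa\,G(\Delta),
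\end{equation}
with the positive constants $\kappa_i=a^\gamma E[\xi_i^q]$ and
$\kappa=b^\gamma E[\eta_0^q]$.

Since $\kappa_0=1$, we have $G(\Delta/a)=G(\Delta)$. Thus $G([0,t])$,
$0<t\le 1$, takes all its values on the compact range $1/a\le t\le 1$, and so
stays between two positive constants. As $G([0,b^{-n}])=\kappa^nG(I)$ for all
$n\ge 0$, it follows that $\kappa=1$.

Hence $G(\lambda\Delta)=G(\Delta)$ whenever $\lambda=a^mb^n\le 1$ with
$m,n\in\mathbb Z$. Indeed, for large $N$, repeated divisions by $a$ and $b$
take both $\Delta$ and $\lambda\Delta$ to $\Delta/(ab)^N$. These values of
$\lambda$ are dense in $(0,1]$ because $\ln a/\ln b$ is irrational. By
continuity,
\begin{equation}\label{eq:dilation}
G(\lambda\Delta)=G(\Delta),\qquad 0<\lambda\le 1.
\end{equation}

Now let $\Delta=[x,y]$ and $t=(y-x)/(1+x)$. Multiplication by $1/(1+x)$ maps
$T_1\Delta=[(1+x)/a,\,(1+y)/a]$ onto $T_1[0,t]$. So (\ref{eq:G}) and
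(\ref{eq:dilation}) give
\[
\kappa_1G(\Delta)=G(T_1\Delta)=G(T_1[0,t])=\kappa_1G([0,t])=\kappa_1G(I).
\]
Thus $G$ is identically equal to $G(I)=E[M^q]$, and then (\ref{eq:G}) shows
that every $\kappa_i$ equals 1. These are the two assertions in
(\ref{eq:power}). $\diamond$

\medskip

{\bf Proof of the Theorem.} For $0<t\le 1$ let
\[
X=\mu(T_0[1-t,1]),\qquad Y=\mu(T_1[0,t]).
\]
These are the masses of the two intervals of length $t/a$ that meet at the
point $1/a$. They are a.s.\ positive, so
\begin{equation}\label{eq:ineq}
0<\sqrt X+\sqrt Y-\sqrt{X+Y}\le\min\bigl(\sqrt X,\sqrt Y\bigr)\le (XY)^{1/4}
\quad\mbox{a.s.}
\end{equation}
Since $X+Y$ is a.s.\ the mass of an interval of length $2t/a$, the Lemma gives
\[
E\bigl[\sqrt X+\sqrt Y-\sqrt{X+Y}\,\bigr]=A\,t^{\gamma(1/2)},
\]
where $A$ does not depend on $t$. The first inequality in (\ref{eq:ineq})
shows that $A>0$. On the other hand, by (\ref{eq:cells}), the independence of
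$\xi$, $\mu_0$, $\mu_1$, and the Lemma,
\[
E\bigl[(XY)^{1/4}\bigr]
=E\bigl[(\xi_0\xi_1)^{1/4}\bigr]\,
 E\bigl[\mu([1-t,1])^{1/4}\bigr]\,
 E\bigl[\mu([0,t])^{1/4}\bigr]
=B\,t^{2\gamma(1/4)}.
\]
Here $B$ does not depend on $t$, and it is finite because
$(\xi_0\xi_1)^{1/4}\le 1+\xi_0+\xi_1$.

Thus (\ref{eq:ineq}) implies $A\,t^{\gamma(1/2)}\le B\,t^{2\gamma(1/4)}$.
Letting $t\to 0$, we obtain $\gamma(1/2)\ge 2\gamma(1/4)$. By the second
formula in (\ref{eq:power}), for every $i$,
\[
\operatorname{Var}\bigl(\xi_i^{1/4}\bigr)
=a^{-\gamma(1/2)}-a^{-2\gamma(1/4)}\le 0.
\]
So all the $\xi_i$ are a.s.\ equal to the same constant $a^{-4\gamma(1/4)}$,
and this constant is $1/a$ because $E\sum_i\xi_i=1$. The generator
$(1/a,\dots,1/a)$ produces Lebesgue measure at every level of the
construction, and hence in the limit. $\diamond$

\bigskip

\centerline{\bf REFERENCES}

\begin{enumerate}

\item Mandelbrot B. Multiplications al\'eatoires it\'er\'ees et distributions
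invariantes par moyenne pond\'er\'ee al\'eatoire. {\it C.~R. Acad. Sci. Paris,
S\'er.~A} {\bf 278}: 289--292 and 355--358 (1974).

\item Kahane J.-P. and Peyri\`ere J. Sur certaines martingales de Benoit
Mandelbrot. {\it Adv. Math.} {\bf 22}: 131--145 (1976).

\item Heurteaux Y. An introduction to Mandelbrot cascades.
arXiv:1408.6944 (2014).

\item Molchan G. On the uniqueness of the branching parameter for a random
cascade measure. arXiv:math/0305200 (2003).

\item Molchan G. Mandelbrot cascade measures independent of branching
parameters. {\it J. Stat. Phys.} {\bf 107}: 977--988 (2002).

\item Molchan G.M. Scaling exponents and multifractal dimensions for
independent random cascades. {\it Commun. Math. Phys.} {\bf 179}: 681--702
(1996).

\item Bacry E. and Muzy J.-F. Log-infinitely divisible multifractal processes.
{\it Commun. Math. Phys.} {\bf 236}: 449--475 (2003).

\item Barral J. and Jin X. On exact scaling log-infinitely divisible cascades.
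arXiv:1208.2221 (2012).

\end{enumerate}

\end{document}
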